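\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gm}{\mathbin{\#}}
\newcommand{\wgm}{\mathbin{\#_\theta}}
\newcommand{\mean}{\mathbin{\sigma}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Reciprocal Lie--Trotter formulas]{Reciprocal Lie--Trotter formulas from triangular factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audenaert and Hiai posed the problem of finding the limit of $(A^p\gm B^p)^{2/p}$ as $p\to\infty$, where $\#$ is the geometric mean of positive semidefinite matrices. They proved that it exists for $2\times2$ matrices. We prove that it exists in every dimension and compute it from a triangular factorization of the matrix that relates the eigenbases of $A$ and $B$. The error is $O(1/p)$. For an arbitrary operator mean, the corresponding limit exists for all matrices if and only if it exists for scalars. The same method gives a general formula for the limit of $(A^{p/2}B^pA^{p/2})^{1/p}$. Finally, we determine the limit for the Karcher mean of any number of positive definite matrices. It is described by the Harder--Narasimhan filtration of their spectral flags.
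\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper determines the limits as $p\to\infty$ of three families of positive matrices:
\begin{equation}\label{eq:intro}
\begin{aligned}
G_p&\coloneqq\big(A^p\gm B^p\big)^{2/p},\\
Z_p&\coloneqq\big(A^{p/2}B^pA^{p/2}\big)^{1/p},\\
K_p&\coloneqq\Lambda\big(A_1^p,\ldots,A_m^p\big)^{1/p}.
\end{aligned}
\end{equation}
Here $\#$ is the geometric mean, and the Karcher mean $\Lambda$ is its extension to several matrices. For positive definite $A,B$ and $p\to0$, both $G_p$ and $Z_p$ tend to $\exp(\log A+\log B)$. These are versions of the Lie--Trotter formula, which underlie the Golden--Thompson inequality and its complement \cite{HP,AndoHiai}.

Audenaert and Hiai \cite{AH} asked for the \emph{reciprocal} formulas, in which $p\to\infty$. They proved that $Z_p$ converges, found the eigenvalues of the limit, and obtained an explicit formula in a special case. The eigenvalues of $G_p$ converge by the Ando--Hiai log-majorization \cite{AndoHiai}, but the convergence of $G_p$ itself was proved in \cite{AH} only for $2\times2$ matrices. Related limits are known for the arithmetic and harmonic means \cite{Kato}, and when only one of the two matrices is raised to the power $p$ \cite{Bourin,Hiai}. To our knowledge, the problem for $G_p$ has remained open in dimension three and higher.

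The answer is as follows. Write $E_a(A)$ for the sum of the eigenspaces of $A$ with eigenvalue at least $a$. For all positive semidefinite $A,B$, the limit $G_\infty$ exists, and
\begin{equation}\label{eq:answer}
E_\tau(G_\infty)=\sum_{a,b\geq0,\ ab\geq\tau}E_a(A)\cap E_b(B)\qquad\text{for all }\tau\geq0.
\end{equation}
This is a special case of Theorem~\ref{thm:means}, which covers all operator means. Theorem~\ref{thm:sandwich} gives the limit of $Z_p$ in general, and Theorem~\ref{thm:Karcher} gives the limit of $K_p$.

The method comes from Guterman and Wolf \cite{GW}. To sharpen majorization relations, they split the change-of-basis matrix into factors that are triangular for a partial order along which the eigenvalues decrease. In a limit of large exponents, they then need to know only which minors vanish. We use triangular factors to control the matrices themselves, in the positive semidefinite order and uniformly in the exponent, and this also gives access to eigenvectors. The LU-approximations of \cite{GW} have to be replaced by exact factorizations with a permutation in the middle, since our limits are discontinuous in $A$ and $B$. These express the classical fact that two flags have a common adapted basis, which was applied to majorization in \cite{AKP}.

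\section{Preliminaries}\label{sec:prelim}

Rows and columns are indexed by a finite set $P$ with $d$ elements, for instance $[d]\coloneqq\{1,\ldots,d\}$, and $(e_x)_{x\in P}$ is the standard basis. A function $\gamma:P\to\R$ defines a diagonal matrix $D_\gamma$, and $\gamma(S)$ is the sum of its values on $S\subseteq P$. A permutation $\pi$ of $P$ is represented by the matrix $\Pi$ with $\Pi e_{\pi(x)}=e_x$, so that $\Pi D_\gamma\Pi^*=D_{\gamma\circ\pi}$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $P_W$ for the orthogonal projection onto a subspace $W$, and $\lambda(A)$ for the decreasingly ordered eigenvalues of a Hermitian matrix $A$. For vectors with positive entries, $u\prec_{\log}v$ means that for every $k$ the product of the $k$ largest entries of $u$ is at most that of $v$, with equality for $k=d$.

Two families of positive semidefinite matrices satisfy $X_p\asymp X'_p$ if there is a constant $c\geq1$ with
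$$c^{-1}X'_p\leq X_p\leq cX'_p\qquad\text{for all }p>0.$$
This relation is preserved under congruence, even by a matrix that depends on $p$. For positive definite families it is also preserved under inversion.

Let $T$ be an invertible matrix with columns $t_x$, and let $\gamma:P\to\R$. We denote by $[T,\gamma]$ the unique Hermitian matrix with
\begin{equation}\label{eq:bracket}
E_\tau\big([T,\gamma]\big)=\spn\{t_x\mid\gamma(x)\geq\tau\}\qquad\text{for all }\tau\in\R.
\end{equation}
To construct it, sort the columns by decreasing $\gamma$, apply the Gram--Schmidt procedure, and give the vector obtained from $t_x$ the eigenvalue $\gamma(x)$.

\subsection*{Matrix means}
An \emph{operator mean} in the sense of Kubo and Ando \cite{KA} is given by
$$A\mean B=A^{1/2}f\big(A^{-1/2}BA^{-1/2}\big)A^{1/2},$$
where $f:(0,\infty)\to(0,\infty)$ is operator monotone with $f(1)=1$. It extends to positive semidefinite matrices by continuity from above. We need three of its properties: it is monotone in both arguments, it acts entrywise on diagonal matrices, and
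$$T(A\mean B)T^*=(TAT^*)\mean(TBT^*)\qquad\text{for invertible }T.$$
In particular, it is positively homogeneous. The choice $f(x)=x^\theta$ with $\theta\in(0,1)$ gives the weighted geometric mean $\#_\theta$, and $\#=\#_{1/2}$.

For positive definite matrices, $\delta(X,X')\coloneqq\|\log(X^{-1/2}X'X^{-1/2})\|_2$ is a metric that is invariant under congruence. For Hermitian $Y,H$ and $0<q\leq p$, it satisfies \cite[Sec.~6.1]{Bhatia}
\begin{equation}\label{eq:scaling}
\|Y-H\|_2\leq\frac1q\,\delta\big(e^{qY},e^{qH}\big)\leq\frac1p\,\delta\big(e^{pY},e^{pH}\big).
\end{equation}
Fix weights $w_1,\ldots,w_m>0$ with sum one. The \emph{Karcher mean} $\Lambda(A_1,\ldots,A_m)$ of positive definite matrices is the unique positive definite solution $X$ of
\begin{equation}\label{eq:Karcher}
\sum_{j=1}^m w_j\log\big(X^{-1/2}A_jX^{-1/2}\big)=0,
\end{equation}
see \cite[Ch.~6]{Bhatia} and \cite{LL}. For $m=2$ it is the weighted geometric mean with $\theta=w_2$. The following variance inequality is well known \cite{LL}, and its proof is short.

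\begin{lemma}\label{lem:variance}
If $X=\Lambda(A_1,\ldots,A_m)$ and $X'$ is positive definite, then
$$\sum_jw_j\,\delta(X',A_j)^2\geq\delta(X',X)^2+\sum_jw_j\,\delta(X,A_j)^2.$$
\end{lemma}
\begin{proof}
After a congruence with $X^{-1/2}$, we may assume that $X=\one$, so that $\sum_jw_j\log A_j=0$. By Eq.(\ref{eq:scaling}), the left side is at least $\sum_jw_j\|\log X'-\log A_j\|_2^2$. When the squares are expanded, the mixed terms cancel and the right side remains.
\end{proof}

\subsection*{Triangular matrices}
Let $P$ carry a partial order. Following \cite{GW}, we call $\gamma:P\to\R$ \emph{order-decreasing} if $\gamma(x)\geq\gamma(y)$ whenever $x\leq y$. We write $\cU(P)$ for the matrices whose $(x,y)$-entry vanishes unless $x\leq y$, and $\cL(P)$ for their transposes. Both sets are unital algebras, so they contain the inverses of their invertible elements. The case $P=[d]$ with its usual order suffices for the limits in Eq.(\ref{eq:intro}). Other orders appear in Section~\ref{sec:apps}.

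\begin{lemma}\label{lem:Bruhat}
Every invertible $C\in\C^{d\times d}$ has factorizations
$$C=L\,\Pi'\,U\qquad\text{and}\qquad C=U_1\Pi\,U_2,$$
with $L\in\cL([d])$, $U,U_1,U_2\in\cU([d])$, and permutation matrices $\Pi',\Pi$. If the minors of all sizes in the upper left corner of $C$ are nonzero, one can take $\Pi'=\one$. If those in the lower left corner are nonzero, one can take $\pi(i)=d+1-i$.
\end{lemma}
\begin{proof}
The statements on $L\Pi'U$ are the LPU and LU factorizations \cite[Sec.~3.5]{HJ}. For the others, let $F$ be the permutation matrix that reverses $[d]$, and factorize $FC=L\Pi'U$. Then $C=(FLF)(F\Pi')U$, and $FLF$ is upper triangular.
\end{proof}

The next estimate is the basis of all that follows. What matters is that its constant does not depend on $\gamma$.

\begin{lemma}\label{lem:triangular}
Let $U\in\cU(P)$ be invertible and $c\coloneqq\max\{\|U\|_2^2,\|U^{-1}\|_2^2\}$. Then every order-decreasing $\gamma:P\to[0,\infty)$ satisfies
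$$c^{-1}D_\gamma\leq UD_\gamma U^*\leq cD_\gamma.$$
\end{lemma}
\begin{proof}
We may assume $\gamma>0$, by adding a constant that tends to zero. The matrix $M\coloneqq D_\gamma^{-1/2}UD_\gamma^{1/2}$ has the entries $U_{xy}\sqrt{\gamma(y)/\gamma(x)}$. If $U_{xy}\neq0$, then $x\leq y$, so the square root is at most one. Hence $MM^*\leq\|M\|_2^2\,\one\leq c\one$, which is the upper bound. Applying it to $U^{-1}$ gives the lower bound.
\end{proof}

We use this to take $p$-th roots. For $X_p=TD_\gamma^pT^*$, the convergence in the following lemma is known, see \cite{Bourin,Hiai}.

\begin{lemma}\label{lem:root}
Let $T_p$ be invertible matrices and $\gamma_p:P\to[0,\infty)$. Suppose that $T_p\to T$ and $\gamma_p\to\gamma$ as $p\to\infty$, where $T$ is invertible. Then
$$X_p\asymp T_pD_{\gamma_p}^{\,p}T_p^*\qquad\Longrightarrow\qquad\lim_{p\to\infty}X_p^{1/p}=[T,\gamma].$$
If, in addition, $T_p$ and $\gamma_p$ do not depend on $p$, then there is a constant $c$ with
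$$c^{-1/p}[T,\gamma]\leq X_p^{1/p}\leq c^{1/p}[T,\gamma]\qquad\text{for all }p\geq1.$$
\end{lemma}
\begin{proof}
The set $P$ has finitely many linear orders. It therefore suffices to consider sequences $p\to\infty$ along which all $\gamma_p$ are order-decreasing for one fixed linear order. The same then holds for $\gamma$. With respect to this order, let $T_p=Q_pR_p$ and $T=QR$ be the factorizations into a unitary and an upper triangular matrix with positive diagonal. The Gram--Schmidt procedure is continuous on invertible matrices, so $Q_p\to Q$ and $R_p\to R$. In particular, the constants that Lemma~\ref{lem:triangular} assigns to the $R_p$ are bounded.

Set $\Gamma_p\coloneqq Q_pD_{\gamma_p}Q_p^*$. Lemma~\ref{lem:triangular} gives $c^{-1}\Gamma_p^{\,p}\leq X_p\leq c\,\Gamma_p^{\,p}$ with one constant $c$ for the whole sequence. For $p\geq1$, the $p$-th root is operator monotone, and therefore
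$$c^{-1/p}\,\Gamma_p\leq X_p^{1/p}\leq c^{1/p}\,\Gamma_p.$$
Both bounds converge to $QD_\gamma Q^*=[T,\gamma]$. If $T_p$ and $\gamma_p$ are constant, the same argument applies to all $p\geq1$ at once, with $\Gamma_p=[T,\gamma]$.
\end{proof}

\section{Limits from triangular factorizations}\label{sec:main}

We first consider two positive semidefinite matrices, written as
\begin{equation}\label{eq:setting}
A=VD_\alpha V^*,\qquad B=\tilde VD_\beta\tilde V^*,\qquad C\coloneqq V^*\tilde V,
\end{equation}
where $V,\tilde V$ are unitary and $\alpha,\beta:P\to[0,\infty)$ are order-decreasing. A triangular factorization of $C$ yields one congruence that diagonalizes all powers of both matrices, up to bounded factors.

\begin{lemma}\label{lem:pair}
Let $C=U_1\Pi\,U_2$ with $U_1,U_2\in\cU(P)$, and let $T\coloneqq VU_1$ have the columns $t_x$. Then
\begin{equation}\label{eq:pair}
A^p\asymp TD_\alpha^pT^*,\qquad B^p\asymp TD_{\beta\circ\pi}^pT^*.
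\end{equation}
Moreover, for all $a,b\geq0$,
\begin{equation}\label{eq:flags}
E_a(A)=\spn\{t_x\mid\alpha(x)\geq a\},\qquad E_b(B)=\spn\{t_x\mid\beta(\pi(x))\geq b\}.
\end{equation}
\end{lemma}
\begin{proof}
The factors $U_1,U_2$ are invertible because $C$ is. We have $V=TU_1^{-1}$ and $\tilde V=T\Pi U_2$, and hence
$$A^p=T\big(U_1^{-1}D_\alpha^p(U_1^{-1})^*\big)T^*,\qquad B^p=T\Pi\big(U_2D_\beta^pU_2^*\big)\Pi^*T^*.$$
The functions $\alpha^p$ and $\beta^p$ are order-decreasing for every $p>0$, so Lemma~\ref{lem:triangular} gives Eq.(\ref{eq:pair}).

The sets $\{\alpha\geq a\}$ and $\{\beta\geq b\}$ are downward closed in $P$. The corresponding coordinate subspaces are therefore mapped onto themselves by every invertible element of $\cU(P)$. Applying $TU_1^{-1}$ to the first and $T\Pi U_2$ to the second gives Eq.(\ref{eq:flags}).
\end{proof}

\begin{theorem}[Reciprocal Lie--Trotter formula for operator means]\label{thm:means}
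Let $\sigma$ be an operator mean for which
$$\varphi(a,b)\coloneqq\lim_{p\to\infty}(a^p\mean b^p)^{1/p}$$
exists for all scalars $a,b\geq0$. Then $M\coloneqq\lim_{p\to\infty}(A^p\mean B^p)^{1/p}$ exists for all positive semidefinite $A,B$, and for all $\tau\geq0$,
\begin{equation}\label{eq:meanlimit}
E_\tau(M)=\sum_{a,b\geq0,\ \varphi(a,b)\geq\tau}E_a(A)\cap E_b(B).
\end{equation}
For any factorization $C=U_1\Pi\,U_2$ with $U_1,U_2\in\cU(P)$, we have
\begin{equation}\label{eq:meanbasis}
M=\big[VU_1,\ \varphi(\alpha,\beta\circ\pi)\big].
\end{equation}
For the weighted geometric mean, $\varphi(a,b)=a^{1-\theta}b^\theta$, and there is a constant $c$ such that
\begin{equation}\label{eq:rate}
c^{-1/p}M\leq\big(A^p\wgm B^p\big)^{1/p}\leq c^{1/p}M\qquad\text{for all }p\geq1.
\end{equation}
\end{theorem}
\emph{Remark:} For $\theta=1/2$, this gives $G_p=M^2+O(1/p)$ and Eq.(\ref{eq:answer}). The eigenvalues of $G_\infty$ are the products $\lambda_i(A)\lambda_{\pi(i)}(B)$. For the arithmetic and harmonic means, $\varphi$ is the maximum and the minimum, and we recover the limits of \cite{Kato}.
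\begin{proof}
By Lemma~\ref{lem:Bruhat}, a factorization $C=U_1\Pi U_2$ exists when $P=[d]$. Take any such factorization, for any poset, and set $T\coloneqq VU_1$. We insert Eq.(\ref{eq:pair}) into the mean. Monotonicity, homogeneity and invariance under congruence give
$$A^p\mean B^p\asymp T\big(D_\alpha^p\mean D_{\beta\circ\pi}^p\big)T^*=TD_{\gamma_p}^{\,p}T^*,\qquad
\gamma_p(x)\coloneqq\big(\alpha(x)^p\mean\beta(\pi(x))^p\big)^{1/p}.$$
By assumption, $\gamma_p$ converges to $\varphi(\alpha,\beta\circ\pi)$. Lemma~\ref{lem:root} now proves that the limit exists and is given by Eq.(\ref{eq:meanbasis}). For $\#_\theta$, the function $\gamma_p$ does not depend on $p$, so the same lemma yields Eq.(\ref{eq:rate}).

It remains to prove Eq.(\ref{eq:meanlimit}). By Eq.(\ref{eq:flags}), the subspace $E_a(A)\cap E_b(B)$ is spanned by the $t_x$ with $\alpha(x)\geq a$ and $\beta(\pi(x))\geq b$. Since $\varphi$ is nondecreasing in each argument, the sum in Eq.(\ref{eq:meanlimit}) is spanned by the $t_x$ with $\varphi\big(\alpha(x),\beta(\pi(x))\big)\geq\tau$. By Eq.(\ref{eq:bracket}), this span is $E_\tau(M)$.
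\end{proof}

The hypothesis on $\sigma$ is necessary, because scalars are $1\times1$ matrices. The scalar limit always exists if $ab=0$, and otherwise $(a^p\mean b^p)^{1/p}=af\big((b/a)^p\big)^{1/p}$. So the hypothesis says that $\log f(x)/\log x$ converges as $x\to0$ and as $x\to\infty$. This can fail. Let $f(x)$ be proportional to $\sum_{n\geq1}\sqrt{r_n}\,x/(x+r_n)$ with $r_n=2^{4^n}$. Then $f(r_n)$ and $f(r_n^2)$ are both of order $\sqrt{r_n}$, so the quotient has the limit points $1/2$ and $1/4$.

The other factorization in Lemma~\ref{lem:Bruhat} leads to the limit of $Z_p$. Here the existence of the limit and its eigenvalues are due to \cite{AH}, and what we add is a formula for the matrix in all cases.

\begin{theorem}[Reciprocal Lie--Trotter formula for products]\label{thm:sandwich}
In the setting of Eq.(\ref{eq:setting}), let $C=L\,\Pi'\,U$ with $L\in\cL(P)$ and $U\in\cU(P)$. Let $L_\infty$ be obtained from $L$ by setting all entries $L_{xy}$ with $\alpha(x)\neq\alpha(y)$ to zero. Then
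$$\lim_{p\to\infty}\big(A^{p/2}B^pA^{p/2}\big)^{1/p}=\big[VL_\infty,\ \alpha\cdot(\beta\circ\pi')\big].$$
\end{theorem}
\begin{proof}
If $L_{xy}\neq0$, then $y\leq x$ and hence $\alpha(x)\leq\alpha(y)$. Define $L_p\in\cL(P)$ by multiplying each entry $L_{xy}$ with $\alpha(x)<\alpha(y)$ by $\big(\alpha(x)/\alpha(y)\big)^{p/2}$. Then
$$D_\alpha^{p/2}L=L_pD_\alpha^{p/2}\qquad\text{and}\qquad L_p\to L_\infty.$$
The matrices $L_p$ and $L_\infty$ are invertible, since they are triangular with the same diagonal as $L$. Lemma~\ref{lem:triangular} gives $UD_\beta^pU^*\asymp D_\beta^p$, and consequently
\begin{align*}
A^{p/2}B^pA^{p/2}&=VL_pD_\alpha^{p/2}\,\Pi'\big(UD_\beta^pU^*\big)(\Pi')^*D_\alpha^{p/2}L_p^*V^*\\
&\asymp(VL_p)\,D_{\alpha\cdot(\beta\circ\pi')}^{\,p}\,(VL_p)^*.
\end{align*}
The claim follows from Lemma~\ref{lem:root}.
\end{proof}

\begin{example}\label{ex:three}
Take $P=[3]$, $V=\one$, $\alpha=(4,2,1)$ and $\beta=(3,2,1)$. Let the columns of $C$ be the unit vectors in the directions $(1,1,0)$, $(1,-1,1)$ and $(1,-1,-2)$. Then
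$$
C=\begin{bmatrix}1&1&1\\0&1&-1\\0&0&1\end{bmatrix}
\begin{bmatrix}0&0&1\\1&0&0\\0&1&0\end{bmatrix}
\begin{bmatrix}1/\sqrt2&0&-3/\sqrt6\\0&1/\sqrt3&-2/\sqrt6\\0&0&\sqrt6\end{bmatrix},
$$
so $\pi=(3,1,2)$ and $\alpha\cdot(\beta\circ\pi)=(4,6,2)$. To obtain $G_\infty$, we orthonormalize the columns of the first factor in the order $t_2,t_1,t_3$. For $Z_\infty$, we can take $\Pi'=\one$, and $L_\infty$ is diagonal. The results are
$$G_\infty=\begin{bmatrix}5&1&0\\1&5&0\\0&0&2\end{bmatrix},\qquad Z_\infty=\diag(12,4,1).$$
In particular, $G_\infty$ commutes with neither $A$ nor $B$.
\end{example}

Three or more flags need not have a common adapted basis. For the Karcher mean, we therefore describe the limit by nonvanishing minors. Let $H=VD_hV^*$ be Hermitian with $V$ unitary, and let $J:\C^k\to\C^d$ be an isometry with range $W$. The \emph{degree} of $W$ with respect to $H$ is
\begin{equation}\label{eq:degree}
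\deg_H(W)\coloneqq\min\big\{h(S)\mid S\subseteq[d],\ |S|=k,\ \det(V^*J)_{S}\neq0\big\},
\end{equation}
where $(V^*J)_S$ consists of the rows indexed by $S$. The zero subspace has degree $0$, and $\C^d$ has degree $\tr H$. By the Cauchy--Binet formula,
$$\det\big(J^*e^{-pH}J\big)=\sum_{|S|=k}\big|\det(V^*J)_S\big|^2e^{-ph(S)},$$
and the squared moduli of the minors sum to one. It follows that
\begin{equation}\label{eq:degreelimit}
\deg_H(W)\leq-\frac1p\log\det\big(J^*e^{-pH}J\big)\ \xrightarrow{\ p\to\infty\ }\ \deg_H(W).
\end{equation}
In particular, the degree does not depend on the choice of $V$ and $J$.

Degrees determine how fast two curves $e^{pY}$ and $e^{pH}$ move apart. The next lemma is a matrix form of the formula for the angle at infinity between two geodesic rays \cite[Ch.~II.9]{BH}. To state it, we write a Hermitian matrix $Y$ with distinct eigenvalues $\mu_1>\cdots>\mu_s$ as
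\begin{equation}\label{eq:layers}
Y=\sum_{i=1}^sc_iP_{W_i},\qquad W_i\coloneqq E_{\mu_i}(Y),
\end{equation}
where $c_i=\mu_i-\mu_{i+1}>0$ for $i<s$, while $c_s=\mu_s$ and $W_s=\C^d$.

\begin{lemma}\label{lem:rays}
For Hermitian $Y$ and $H$, with $Y$ as in Eq.(\ref{eq:layers}),
$$\lim_{p\to\infty}\frac1{p^2}\,\delta\big(e^{pY},e^{pH}\big)^2=\|Y\|_2^2+\|H\|_2^2-2\sum_{i=1}^sc_i\deg_H(W_i).$$
\end{lemma}
\begin{proof}
Apply Lemmas~\ref{lem:Bruhat} and \ref{lem:pair} to $e^Y$ and $e^H$. This gives an invertible $T$ and lists $y,h$ of the eigenvalues of $Y,H$ such that
$$e^{pY}\asymp Te^{pD_y}T^*,\qquad e^{pH}\asymp Te^{pD_h}T^*.$$
Families related by $\asymp$ stay at bounded $\delta$-distance. Since $\delta$ is invariant under congruence, the limit in question is $\sum_x\big(y(x)-h(x)\big)^2$.

Set $S_i\coloneqq\{x\mid y(x)\geq\mu_i\}$. By Eq.(\ref{eq:flags}), $W_i$ is spanned by the columns $t_x$ with $x\in S_i$. If $J$ is an isometry onto $W_i$, then the rows of $T^{-1}J$ outside $S_i$ vanish, and the other rows form an invertible matrix $N$. Hence
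$$J^*e^{-pH}J\asymp N^*\diag\big(e^{-ph(x)}\big)_{x\in S_i}N,$$
and Eq.(\ref{eq:degreelimit}) gives $\deg_H(W_i)=h(S_i)$. The claim now follows from $\sum_xy(x)h(x)=\sum_ic_ih(S_i)$.
\end{proof}

\begin{theorem}[Reciprocal Lie--Trotter formula for the Karcher mean]\label{thm:Karcher}
Let $A_j=e^{H_j}$ be positive definite for $j\in[m]$, and set $\deg W\coloneqq\sum_jw_j\deg_{H_j}(W)$. Start from $W_0\coloneqq\{0\}$. As long as $W_{i-1}\neq\C^d$, let
\begin{equation}\label{eq:HN}
\mu_i\coloneqq\max_{W\supsetneq W_{i-1}}\frac{\deg W-\deg W_{i-1}}{\dim W-\dim W_{i-1}}.
\end{equation}
There is a maximizer $W_i$ that contains all others. With $W_s=\C^d$, we have $\mu_1>\cdots>\mu_s$ and
\begin{equation}\label{eq:Klimit}
K_\infty\coloneqq\lim_{p\to\infty}\Lambda\big(A_1^p,\ldots,A_m^p\big)^{1/p}=\sum_{i=1}^se^{\mu_i}\big(P_{W_i}-P_{W_{i-1}}\big).
\end{equation}
\end{theorem}
\emph{Remark:} The flag $(W_i)$ is known as the \emph{Harder--Narasimhan filtration} of a vector space with several filtrations \cite{FW,Totaro}. Its relation to convex functions on symmetric spaces is developed in \cite{KLM}. The proof below does not rely on these works.
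\begin{proof}
Write $X_p\coloneqq\Lambda(A_1^p,\ldots,A_m^p)=e^{pY_p}$ with $Y_p$ Hermitian. We first show that for all $p>0$ and all subspaces $W$,
\begin{equation}\label{eq:lower}
\tr{P_WY_p}\geq\deg W,\qquad\text{with equality for }W=\C^d.
\end{equation}
The equality follows by taking the trace in Eq.(\ref{eq:Karcher}). For the inequality, we use that a positive definite $M$ and an isometry $J$ satisfy
\begin{equation}\label{eq:Jensen}
\tr{J^*(\log M)J}\leq\log\det(J^*MJ).
\end{equation}
This is Jensen's inequality for the logarithm, summed over an eigenbasis of $J^*MJ$. Let $J$ have range $W$ and set $N\coloneqq J^*X_p^{-1}J$. Then $\tilde J\coloneqq X_p^{-1/2}JN^{-1/2}$ is also an isometry. From Eqs.(\ref{eq:Karcher}), (\ref{eq:Jensen}) and (\ref{eq:degreelimit}), we obtain
\begin{align*}
0&=\sum_jw_j\,\tr{\tilde J^*\log\big(X_p^{1/2}A_j^{-p}X_p^{1/2}\big)\tilde J}\\
&\leq\sum_jw_j\log\det\big(J^*A_j^{-p}J\big)-\log\det N\ \leq\ -p\deg W-\log\det N.
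\end{align*}
Eq.(\ref{eq:Jensen}) with $M=X_p^{-1}$ gives $-\log\det N\leq p\,\tr{P_WY_p}$, which proves Eq.(\ref{eq:lower}).

Next, we apply Lemma~\ref{lem:variance} to the matrices $A_j^p$ with $X'=\one$, divide by $p^2$, and use Eq.(\ref{eq:scaling}). For $0<q\leq p$, this yields
\begin{equation}\label{eq:upper}
\sum_jw_j\|H_j\|_2^2\geq\|Y_p\|_2^2+\sum_j\frac{w_j}{q^2}\,\delta\big(e^{qY_p},e^{qH_j}\big)^2.
\end{equation}
In particular, the family $Y_p$ is bounded. Let $Y$ be its limit along some sequence $p\to\infty$. For the moment, let $\mu_i,W_i,c_i$ denote the data of $Y$ from Eq.(\ref{eq:layers}). In Eq.(\ref{eq:upper}), we first pass to the limit along this sequence with $q$ fixed, and then let $q\to\infty$. By Lemma~\ref{lem:rays}, the terms $\|H_j\|_2^2$ cancel, and we are left with
$$\sum_{i=1}^sc_i\deg W_i\geq\|Y\|_2^2=\sum_{i=1}^sc_i\,\tr{P_{W_i}Y}.$$
Eq.(\ref{eq:lower}) also holds for $Y$. So the terms with $i=s$ on the two sides agree, and for $i<s$ we have $c_i>0$ and $\deg W_i\leq\tr{P_{W_i}Y}$. This forces
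\begin{equation}\label{eq:tight}
\deg W_i=\tr{P_{W_i}Y}\qquad\text{for all }i.
\end{equation}

Finally, let $W\supsetneq W_{i-1}$. By Eqs.(\ref{eq:lower}) and (\ref{eq:tight}),
$$\deg W-\deg W_{i-1}\leq\tr{(P_W-P_{W_{i-1}})Y}\leq\mu_i\,(\dim W-\dim W_{i-1}),$$
since $\mu_i$ is the largest eigenvalue of $Y$ on $W_{i-1}^\perp$. The second inequality is strict unless $W\subseteq W_i$, and both are equalities for $W=W_i$. By induction on $i$, the data $\mu_i,W_i$ of $Y$ are therefore those produced by Eq.(\ref{eq:HN}), and they have the stated properties. They do not depend on the chosen sequence. Hence $Y_p$ converges to $Y$, and $K_p=e^{Y_p}$ converges to $e^Y$, which is Eq.(\ref{eq:Klimit}).
\end{proof}

\begin{example}
Let $A_1,A_2,A_3$ be $2\times2$ matrices with eigenvalues $a_j^{\pm1}$, where $a_1\geq a_2\geq a_3>1$. Suppose that the eigenlines $\ell_j$ belonging to the $a_j$ are distinct, and use equal weights. The plane has degree $0$, and the largest degree of a line is $\deg\ell_1=\frac13\log\frac{a_1}{a_2a_3}$. So $K_\infty=\one$ if $a_1\leq a_2a_3$. Otherwise, $K_\infty$ has the eigenvalue $\big(a_1/(a_2a_3)\big)^{1/3}$ on $\ell_1$ and the reciprocal eigenvalue on $\ell_1^\perp$.
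\end{example}

The limit also gives a bound at every finite exponent.

\begin{corollary}[Lower log-majorization bound]\label{cor:logmaj}
In the setting of Theorem~\ref{thm:Karcher},
$$\lambda(K_\infty)\prec_{\log}\lambda(K_p)\qquad\text{for all }p>0.$$
\end{corollary}
\begin{proof}
Let $u(k)$ and $v(k)$ be the sums of the $k$ largest eigenvalues of $\log K_\infty$ and of $Y_p=\log K_p$. For $k=\dim W_i$, Eqs.(\ref{eq:tight}) and (\ref{eq:lower}) together with Ky Fan's maximum principle give
$$u(k)=\deg W_i\leq\tr{P_{W_i}Y_p}\leq v(k),$$
with equality for $k=0$ and $k=d$. Between consecutive values $\dim W_i$, the function $u$ is affine and $v$ is concave. Hence $u\leq v$ everywhere.
\end{proof}

Since $K_p\to K_\infty$, no stronger lower bound holds uniformly in $p$. In Example~\ref{ex:three}, we get $(6,4,2)\prec_{\log}\lambda\big((A\gm B)^2\big)$. Pairing the eigenvalues of $A$ and $B$ in opposite order would give only $(4,4,3)$.

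\section{Applications to tensor products}\label{sec:apps}

Let $P=[d_1]\times\cdots\times[d_n]$ carry the product order, in which $x\leq y$ means $x_i\leq y_i$ for all $i$. As observed in \cite{GW}, a tensor product of upper triangular matrices belongs to $\cU(P)$. The factorization needed in Theorem~\ref{thm:means} can then be found one factor at a time. We apply this to the \emph{Kronecker sum}
$$\mathop{\boxplus}_{i=1}^nA_i\coloneqq\sum_{i=1}^n\one\otimes\cdots\otimes A_i\otimes\cdots\otimes\one,$$
whose powers and means do not factorize. For $x\in P$, let $\bar x\coloneqq(d_i+1-x_i)_{i=1}^n$.

\begin{corollary}[Geometric means of Kronecker sums]\label{cor:KS}
For $i\in[n]$, let $A_i,B_i\in\C^{d_i\times d_i}$ be positive definite, and let $T_i,\pi_i$ belong to this pair as in Lemma~\ref{lem:pair} for the poset $[d_i]$. Set $A\coloneqq\boxplus_iA_i$, $B\coloneqq\boxplus_iB_i$, $\pi\coloneqq\pi_1\times\cdots\times\pi_n$, and
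$$\alpha(x)\coloneqq\sum_{i=1}^n\lambda_{x_i}(A_i),\qquad\beta(x)\coloneqq\sum_{i=1}^n\lambda_{x_i}(B_i).$$
Then
\begin{equation}\label{eq:KSlimit}
\lim_{p\to\infty}\big(A^p\gm B^p\big)^{2/p}=\big[T_1\otimes\cdots\otimes T_n,\ \alpha\cdot(\beta\circ\pi)\big].
\end{equation}
Moreover, whatever the eigenvectors of the $A_i$ and $B_i$ are,
\begin{equation}\label{eq:KSbound}
\big(\alpha(x)\beta(\bar x)\big)_{x\in P}\prec_{\log}\lambda\big((A\gm B)^2\big).
\end{equation}
\end{corollary}
\begin{proof}
The tensor products of the local eigenbases diagonalize $A$ and $B$, with the order-decreasing eigenvalue functions $\alpha$ and $\beta$. The matrix $C$ is the tensor product of the local matrices $C_i$. Tensoring their factorizations gives $C=U_1\Pi U_2$ with $U_1,U_2\in\cU(P)$, so Eq.(\ref{eq:KSlimit}) follows from Theorem~\ref{thm:means}.

Corollary~\ref{cor:logmaj}, with $m=2$, equal weights and $p=1$, now gives $\alpha\cdot(\beta\circ\pi)\prec_{\log}\lambda\big((A\gm B)^2\big)$. If all lower left corner minors of every $C_i$ are nonzero, then Lemma~\ref{lem:Bruhat} allows $\pi(x)=\bar x$, and we obtain Eq.(\ref{eq:KSbound}). Such $C_i$ are dense in the unitary group. Indeed, this group is connected, and the product of the minors is a real analytic function on it that is nonzero at the reversal matrix. The general case follows by continuity.
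\end{proof}

The matrix $(A\gm B)^2$ is log-majorized by $A^{1/2}BA^{1/2}$ \cite{AndoHiai}, whose eigenvalues are those of $AB$. By Weyl's majorant theorem, Eq.(\ref{eq:KSbound}) is therefore also a lower bound for the singular values of $AB$. It complements the upper bound $\big(\alpha(x)\beta(x)\big)_{x\in P}$ of \cite{GW}.

\begin{corollary}[Karcher means of tensor products]\label{cor:tensor}
For positive definite matrices $A_j\in\C^{d_1\times d_1}$ and $B_j\in\C^{d_2\times d_2}$,
$$K_\infty(A_1\otimes B_1,\ldots,A_m\otimes B_m)=K_\infty(A_1,\ldots,A_m)\otimes K_\infty(B_1,\ldots,B_m).$$
\end{corollary}
\begin{proof}
We have $\log(M\otimes M')=\log M\boxplus\log M'$. So the tensor product of two Karcher means solves Eq.(\ref{eq:Karcher}) for the tensor products. The identity thus holds for every $K_p$, and Theorem~\ref{thm:Karcher} lets us pass to the limit.
\end{proof}

By Eq.(\ref{eq:Klimit}), this says that the Harder--Narasimhan filtration is compatible with tensor products. We thereby recover, over $\C$, a theorem of Faltings and W\"ustholz \cite{FW}. An earlier proof with Hermitian metrics is due to Totaro \cite{Totaro}.

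\section{Discussion}
For $p\to0$, the means in Eq.(\ref{eq:intro}) have limits that depend smoothly on the matrices. For $p\to\infty$, the eigenvalues and spectral flags of the limits no longer depend on any angles. They are determined by the given eigenvalues and by the linear relations among the given spectral flags. For two matrices, these relations are recorded by a single permutation.

Theorem~\ref{thm:Karcher} is weaker than Theorem~\ref{thm:means} in two respects: it requires invertible matrices, and it gives no rate of convergence. We have also not treated infinite dimensions, where the constant in Lemma~\ref{lem:triangular} is no longer available. One estimate, however, does not involve the dimension. In the notation of the proof of Theorem~\ref{thm:Karcher}, let $\nu(p)\coloneqq p^{-2}\sum_jw_j\,\delta(X_p,A_j^p)^2$. For $q\leq p$, Eq.(\ref{eq:scaling}) and Lemma~\ref{lem:variance} give
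$$\sum_jw_j\|H_j\|_2^2\ \geq\ \nu(p)\ \geq\ \sum_j\frac{w_j}{q^2}\,\delta\big(e^{qY_p},A_j^q\big)^2\ \geq\ \nu(q)+\|Y_p-Y_q\|_2^2.$$
So $\nu$ is bounded and nondecreasing, and $Y_p$ is a Cauchy family. This suggests that Eqs.(\ref{eq:answer}) and (\ref{eq:Klimit}) have counterparts in finite von Neumann algebras, a question we leave open.

\end{document}
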